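\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\PP}{\mathsf P}
\newcommand{\s}{\mathsf s}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\partial\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Local laws under two and four moments]{Local laws for non-Hermitian random matrices and their products under two and four moments}
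\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a product of $m\ge1$ independent $n\times n$ matrices with i.i.d.\ centred entries of variance $1/n$. With no further assumption on the entries, we show that the number of eigenvalues in a disc away from the spectral edge is asymptotic to its predicted value whenever that value tends to infinity. The moment condition and the scale are optimal, and the statement can fail at the edge. If the fourth moment is bounded, we prove the local law with error $O(\log^2n)$ and probability $1-n^{-Q}$, the edge and the origin included. For i.i.d.\ entries this settles the case $\delta=0$ of the $4+\delta$ moment theorem of G\"otze, Naumov and Tikhomirov. The proofs reveal the rows one at a time and follow an averaged determinant and the Laplacian of its logarithm.
\end{abstract}
\maketitle

\section{Introduction and main result}

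Fix $m\ge1$ and let $X_l=n^{-1/2}[\xi^{(l)}_{jk}]_{j,k=1}^n$, $l=1,\dots,m$, where the $\xi^{(l)}_{jk}$ are independent centred random variables of unit variance. This paper concerns the eigenvalues $\lambda_1,\dots,\lambda_n$ of
\[
M=X_1\cdots X_m .
\]
Let $N_B$ be the number of eigenvalues in $B\subset\C$, and put
\[
d\mu^{(m)}(z)=\frac1{\pi m}|z|^{2/m-2}\,\one[|z|\le1]\,dA(z),
\]
where $dA$ is the Lebesgue measure. In the macroscopic regime, $N_B/n\to\mu^{(m)}(B)$ for each fixed disc $B$. For $m=1$ this is the circular law. Tao and Vu \cite{TV10} proved it for i.i.d.\ entries under the second moment condition alone; the survey \cite{BC} describes the earlier work. For products see \cite{GT,OS}.

A \emph{local law} asks for the same conclusion when $B$ shrinks. For $m=1$, Bourgade, Yau and Yin \cite{BYY1,BYY2,Yin} reached the radius $n^{-1/2+\ve}$ for entries with subexponential tails; see also \cite{TV15}, and \cite{AEK} for variance profiles. Nemish \cite{Nem} treated products away from the edge and the origin. G\"otze, Naumov and Tikhomirov \cite{GNT} lowered the assumption to $4+\delta$ moments, away from the edge, and posed the case $\delta=0$ as an open problem. Finer results are known for $m=1$ under stronger assumptions, such as the mesoscopic central limit theorem \cite{CES} and bulk universality for complex matrices with $4+\delta$ moments \cite{Osm}. We know of no local law near the optimal scale for a fixed entry distribution with fewer moments.

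We prove two results. The first closes the gap between the macroscopic and the local regime: two moments suffice in every disc of the bulk with $n\mu^{(m)}(B)\to\infty$. The second gives a quantitative law under four moments.

We reveal the rows of $X_1$ in random order and average $|\det(M-z)|^2$ over the rows still hidden. Under four moments the logarithm of this average changes by $O(\log^2n)$ in total. Under two moments it may change by much more than $N_B$. We show that its \emph{Laplacian} in $z$ is nevertheless almost conserved, because the error made at each step is bounded by a small multiple of the Laplacian itself.

Several ingredients have earlier sources. Han and Song \cite{HS} compare a shifted determinant with its second moment, to precision $o(n)$, and obtain macroscopic laws for variance profiles. Exposing a determinant row by row is Girko's method of perpendiculars; see \cite{NV}. Gaussian averages of determinants, and the expression in Lemma~\ref{laplace}(ii), occur for Gaussian-divisible matrices in \cite{MO,Osm}. Conditioning on the large entries is used in \cite{TV10} and, for Wigner matrices, in \cite{Agg}. The second moment bound in Proposition~\ref{outside} is as in \cite{BCG}, and the distance argument in Lemma~\ref{last} is in the spirit of \cite{RV}.

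\subsection{Notations}
We write $[n]=\{1,\dots,n\}$, $\partial=\partial/\partial z$, and $B(z,\rho)$ for an open disc. The operator and Euclidean norms are $\|\cdot\|$, and the Hilbert--Schmidt norm is $\|\cdot\|_2$. The constants $c,C>0$ may change from line to line, and $a\asymp b$ means $c\le a/b\le C$. The symbols $O_{\Pb}$ and $o_{\Pb}$ refer to tightness and to convergence in probability. The cited results (A1)--(A7) are stated in the appendix.

\section{Main result}

\begin{definition}[Conditions (M2)]
The $\xi^{(l)}_{jk}$ are independent. For each $l$ they are copies of a real or complex variable $\xi^{(l)}$, whose law does not depend on $n$, with $\E\xi^{(l)}=0$ and $\E|\xi^{(l)}|^2=1$.
\end{definition}

\begin{definition}[Conditions (M4)]
As in {\rm(M2)}, except that the laws may depend on $n$ and that $\E|\xi^{(l)}|^4\le\mu_4$ for a constant $\mu_4$.
\end{definition}

\begin{theorem}[Local regime, two moments]\label{two}
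Assume {\rm(M2)} and fix $\tau>0$. Let $B_n=B(z_n,\rho_n)\subset B(0,1-\tau)$ be discs with $\Lambda_n:=n\mu^{(m)}(B_n)\to\infty$. Then $N_{B_n}/\Lambda_n\to1$ in probability. More generally, let $f$ be continuous on the closed unit disc and zero outside it, and put $f_n(z)=f((z-z_n)/\rho_n)$. Then
\[
\sum_{j=1}^nf_n(\lambda_j)-n\int f_n\,d\mu^{(m)}=o_{\Pb}(\Lambda_n).
\]
\end{theorem}

For $m=1$ the condition on the radius is $\sqrt n\rho_n\to\infty$, however slowly.

\begin{theorem}[Local regime, four moments]\label{four}
Assume {\rm(M4)}. For all $Q,\rho>0$ there is $C=C(Q,\rho,m,\mu_4)$ with the following property. If $n\ge C$ and $f\in C^2$ is supported in $B(0,\rho)$, then with probability at least $1-n^{-Q}$
\[
\Big|\sum_{j=1}^nf(\lambda_j)-n\int f\,d\mu^{(m)}\Big|\le C\log^2n\,\|\Delta f\|_{L^1}+n^{-Q}\|\nabla f\|_{L^\infty}.
\]
\end{theorem}

The next statement covers the exterior of the unit disc and shows that Theorem~\ref{two} cannot include the edge.

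\begin{proposition}\label{outside}
{\rm(i)} Under {\rm(M2)}, $\E N_{\{|z|\ge1+\tau\}}\le C(\tau)$.

{\rm(ii)} There is an entry law satisfying {\rm(M2)} such that, for every $0<a<1/2$, the disc $B_n=B(1-n^{-a},n^{-a})$ has $N_{B_n}/\Lambda_n\to0$ in probability.
\end{proposition}

\begin{proof}
Let the $\xi$'s be centred with variance $v$. Distinct minors of $X_l$ are orthogonal, so by the Cauchy--Binet formula
\[
\E|\det(1-wM)|^2=\sum_k|w|^{2k}\Big(\binom nk\frac{k!\,v^k}{n^k}\Big)^m\le\frac1{1-|w|^2v^m},\qquad |w|^2v^m<1 .
\]
Jensen's formula gives $2\E\sum_j\log_+|w\lambda_j|\le-\log(1-|w|^2v^m)$. For (i) take $w=(1+\tau)^{-1/2}$.

For (ii) let $\xi$ be symmetric with $\Pb(|\xi|>x)=c(x\log x)^{-2}$ for large $x$. With probability tending to one, no $\xi^{(l)}_{jk}$ exceeds $n$ in modulus. The variable $\xi\one[|\xi|\le n]$ has variance $v\le1-c/\log n$. Taking $w=1+c_1/\log n$ with $c_1$ small, we find that only $O_{\Pb}(\log^2n)$ eigenvalues have modulus above $1-c_1/(2\log n)$. But $\Lambda_n\asymp n^{1-2a}$.
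\end{proof}

\begin{remark}
The condition $\Lambda_n\to\infty$ cannot be dropped, since $N_{B_n}$ is an integer. For entries in the domain of attraction of a stable law of index below two, even the macroscopic limit is different \cite{BCC}. We do not determine the weakest moment condition at the edge, nor whether $\log^2n$ can be lowered.
\end{remark}

We now compare with \cite{GNT}. Applied to $n^{2a}f(n^a(z-z_0))$, Theorem~\ref{four} gives the main inequality of that paper, up to a negligible term, with $\log^2n$ in place of $\log^5n$. It needs four moments instead of $4+\delta$, and $z_0$ may lie on the unit circle. The probability $1-n^{-Q}$ holds without the bound $|\xi|\le Cn^{1/2-\phi}$; without that bound \cite{GNT} obtains $1-n^{-c}$. On the other hand, \cite{GNT} allows the entries of one factor to have different laws, with slightly perturbed means and variances, and we do not. In Theorem~\ref{four} identical distribution is used only through (A1).

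\section{Proof of Theorems \ref{two} and \ref{four}}

\subsection{The averaged determinant}
Let $D$ be an $n\times n$ matrix, $U\subset[n]$, and $I_U$ the coordinate projection on $U$. Define
\begin{equation}\label{Z}
Z(D,U)=\frac1{\nu!}\int_0^\infty t^\nu e^{-t}\det\Big(DD^*+\frac tnI_U\Big)dt
=\sum_{I\subset U}\frac{(\nu+|I|)!}{\nu!\,n^{|I|}}\sum_{|I'|=|I|}|\det D_{I^c,I'^c}|^2 .
\end{equation}
Here $\nu$ is a large absolute integer, fixed in Section~\ref{sec:curv}. Its only role is to suppress small $t$. We have $Z(D,\emptyset)=|\det D|^2$. Also $Z$ is the squared norm of a vector of polynomials in $D$, and $Z>0$ exactly when the rows outside $U$ are linearly independent. If $X'$ vanishes outside the rows $U$ and has independent centred entries of variance at most $1/n$, orthogonality of minors gives
\begin{equation}\label{upper}
\E|\det(D+X')|^2\le Z(D,U).
\end{equation}

Write $X=X_1$ and $T=X_2\cdots X_m$, with $T=1$ if $m=1$. For invertible $T$ put
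\[
Z_T(z)=Z(-zT^{-1},[n]),\qquad R_T=\dd\log Z_T .
\]
These functions depend only on $T$ and $|z|$. The theorems rest on the next two propositions, proved in Sections~\ref{sec:row} and~\ref{sec:end}.

\begin{proposition}\label{P4}
Assume {\rm(M4)}. For all $Q,C_0$ there is $C$ such that, for $n\ge C$ and deterministic $D$ with $\|D\|\le n^{C_0}$, with probability at least $1-n^{-Q}$
\[
\big|\log|\det(X+D)|^2-\log Z(D,[n])\big|\le C\log^2n .
\]
\end{proposition}

\begin{proposition}\label{P2}
Under the assumptions of Theorem~\ref{two}, for $f\in C_c^\infty(B(0,1))$,
\[
\sum_jf_n(\lambda_j)-\frac1\pi\int f_nR_T\,dA=o_{\Pb}(\Lambda_n).
\]
\end{proposition}

Throughout, $\rho_0=|z_n|+\rho_n$, so that $\Lambda_n\asymp n\rho_n^2\rho_0^{2/m-2}$.

\subsection{Products of Ginibre matrices}
\begin{lemma}\label{gin}
Let all $\xi^{(l)}$ be standard complex Gaussian.

{\rm(i)} For $f\in C_c^\infty(B(0,1))$, $\ \sum_jf_n(\lambda_j)-n\int f_n\,d\mu^{(m)}=O_{\Pb}(\sqrt{\Lambda_n})$.

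{\rm(ii)} For each $s>0$, with probability at least $1-n^{-Q}$,
\[
\Big|\sum_j\log\max(|\lambda_j|,s)-n\int\log\max(|z|,s)\,d\mu^{(m)}\Big|\le C_Q\log n .
\]
\end{lemma}

\begin{proof}
We use (A7) and its variables $\varrho_k$.

(i) Let $r=\rho_n\rho_0^{1/m-1}$, so that $\Lambda_n\asymp nr^2$, and let $\bar f(s)$ be the mean of $f_n$ over $|z|=s^m$. The function $\bar f$ is supported in a subinterval of $[0,\rho_0^{1/m}]$ of length $O(r)$, and its Lipschitz constant is $O(\rho_0^{-1/m})$. For $y\in[k-1,k]$ the variables $\sqrt n\varrho_k^{1/m}-\sqrt y$ are uniformly subgaussian. Hence
\[
\E\sum_jf_n(\lambda_j)-n\int f_n\,d\mu^{(m)}=\sum_k\E\bar f(\varrho_k^{1/m})-\int_0^n\bar f(\sqrt{y/n})\,dy
\]
is $O(nr\rho_0^{1/m}\cdot\rho_0^{-1/m}n^{-1/2})=O(\sqrt{\Lambda_n})$. The process is determinantal with a projection kernel, so the variance is at most $\E\sum|f_n(\lambda_j)|^2=O(\Lambda_n)$.

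(ii) Write $\log\varrho_k=x_k+\ve_k$ with $x_k=\frac m2\log(k/n)$. The variables $\sqrt k\ve_k$ are independent and uniformly subexponential, and $|\E\ve_k|\le C/k$. By Bernstein's inequality the sum is within $C_Q\log n$ of its mean with the required probability. Moreover,
\[
|\E\max(x_k+\ve_k,\log s)-\max(x_k,\log s)|\le C/k+Ck^{-1/2}e^{-c\sqrt k|x_k-\log s|},
\]
and these bounds add up to $O(1)$ over each dyadic range of $k$. The remaining monotone Riemann sum differs from the integral by $O(\log n)$.
\end{proof}

\subsection{Replacement of the factors}
\begin{proof}[Proof of Theorem~\ref{two}]
Enclose $f$ between smooth functions supported in a slightly larger disc. After decreasing $\tau$, we may then assume $f\in C_c^\infty(B(0,1))$. Since $R_T$ does not involve $X_1$, Proposition~\ref{P2} shows that replacing $X_1$ by an independent Ginibre matrix changes $\sum f_n(\lambda_j)$ by $o_{\Pb}(\Lambda_n)$. A cyclic permutation of the factors preserves the eigenvalues, so all factors can be replaced in turn. Lemma~\ref{gin}(i) concludes the proof.
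\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
Write $a(z)\approx b(z)$ if for every $Q'$ there is $C$ such that $\Pb(|a(z)-b(z)|>C\log^2n)\le n^{-Q'}$ for all $|z|\le\rho+1$. By (A1) and Markov's inequality, $\|X_l\|$ and $\|X_l^{-1}\|$ are at most $n^{C(Q')}$ outside an event of probability $n^{-Q'}$. Conditioning on $T$ in Proposition~\ref{P4} gives
\[
\log|\det(X_1T-z)|^2\approx\log Z_T(z)+\log|\det T|^2 .
\]
The right side does not involve $X_1$ and is radial. Replacing the factors in turn, we obtain a Ginibre product $\mathsf G$ such that, uniformly in $\varphi$,
\begin{equation}\label{rot}
\log|\det(M-z)|\approx\log|\det(\mathsf G-e^{i\varphi}z)| .
\end{equation}

Mollify $f$ on the scale $n^{-Q-2}$. This accounts for the term with $\nabla f$ and does not increase $\|\Delta f\|_{L^1}$. Afterwards $\|\Delta f\|_{L^\infty}\le n^{2Q+5}\|\Delta f\|_{L^1}$. When all eigenvalues are polynomially bounded, both sides of \eqref{rot} have norm at most $n^2$ in $L^2(dA\,d\varphi)$. By Fubini's theorem and Markov's inequality, with probability $1-n^{-Q-1}$ the set of $(z,\varphi)$ where they differ by more than $C\log^2n$ has measure at most $n^{-4Q-14}$. By the Cauchy--Schwarz inequality this set contributes $O(\|\Delta f\|_{L^1})$ to their integrals against $\Delta f$.

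The mean over $\varphi$ of the right side of \eqref{rot} is $\sum_j\log\max(|\lambda_j(\mathsf G)|,|z|)$. By Lemma~\ref{gin}(ii) and the same argument, it may be replaced by $n\int\log|w-z|\,d\mu^{(m)}(w)$. Green's formula $f(\lambda)=\frac1{2\pi}\int\Delta f(z)\log|\lambda-z|\,dA$ completes the proof.
\end{proof}

\section{Revealing one row}\label{sec:row}

Fix $(D,U)$ with $Z(D,U)>0$ and $K=|U|\ge1$. Put $t=e^\theta$ and denote $\partial_\theta$ by a dot. Let
\[
\cY=[D,\sqrt{t/n}\,I_U]:\C^n\oplus\C^U\to\C^n,\qquad H=\cY\cY^*,\qquad J=H^{-1},\qquad\ell=\log\det H .
\]
Then $\PP=1-\cY^*J\cY$ is the projection on $\ker\cY$ and has rank $K$. Let $\Pi$ be the projection on $\C^n$, and let $e_k'$, $k\in U$, be the basis of $\C^U$. Define
\[
P=\Pi\PP\Pi,\quad N=\Tr P,\quad p_k=\tfrac tnJ_{kk}=1-e_k'^*\PP e_k',\quad\pi_k=\sqrt{t/n}\,D^*Je_k=-\Pi\PP e_k' .
\]
We have $N=\sum_{k\in U}p_k=\dot\ell$. The kernel at $\theta$ is the image under $e^{\theta\Pi/2}$ of the kernel at $0$. Therefore
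\begin{equation}\label{dot}
\dot\PP=\tfrac12(\Pi\PP+\PP\Pi)-\PP\Pi\PP,\qquad\dot P=P-P^2,\qquad\dot p_k=\|\pi_k\|^2\le p_k\le1 .
\end{equation}
Let $\av\cdot$ denote the mean under the probability measure proportional to $e^\phi d\theta$, where $\phi=\ell+(\nu+1)\theta-t$. Integration by parts gives
\begin{equation}\label{ibp}
\av t=\av N+\nu+1,\qquad\av{(N+\nu)/t}=1 .
\end{equation}

\begin{lemma}\label{row}
Let $k\in U$, $w=\av{\pi_k/\sqrt t}$ and $W=\av{(\pi_k\pi_k^*+p_kP)/t}$. Let $y$ be a row vector with independent centred entries of variances $1-b_j$, $b_j\in\{0,1\}$, and put $E=\diag(b_j)$. Then
\[
q:=\frac{Z(D+n^{-1/2}e_ky,\,U\setminus\{k\})}{Z(D,U)}=1-\beta+\chi,
\]
where
\[
\beta=\nu\av{p_k/t}+\Tr EW\ge0,\qquad\chi=2\re yw+yWy^*-\E\,yWy^* .
\]
\end{lemma}

\begin{proof}
Adding a row vector $x$ to row $k$ of $\cY$ multiplies $\det H$ by
\begin{equation}\label{rank1}
|1+x\cY^*Je_k|^2+J_{kk}\,x\PP x^* .
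\end{equation}
For $x=n^{-1/2}(y,-\sqrt t\,e_k'^*)$ this equals $1-p_k+2t^{-1/2}\re y\pi_k+t^{-1}y(\pi_k\pi_k^*+p_kP)y^*$. Hence $q=1-\av{p_k}+2\re yw+yWy^*$. By \eqref{dot}, the identity $\av{\partial_\theta(p_k/t)+\dot\phi\,p_k/t}=0$ reads
\begin{equation}\label{trW}
\Tr W=\av{p_k}-\nu\av{p_k/t}.
\end{equation}
The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P4}]
The upper bound follows from \eqref{upper} and Markov's inequality. For the lower bound, start from $(D,[n])$ and add the rows of $X$ in a uniformly random order. Then $|\det(X+D)|^2/Z(D,[n])$ is the product of the $n$ ratios $q$.

Consider a step with $K$ hidden rows, and put $h_k=\av{p_k/t}$. By \eqref{ibp}, $\sum_{k\in U}h_k\le1$. By \eqref{dot} and \eqref{trW}, $\|w\|^2\le h_k$ and $\|W\|_2^2\le\|W\|\Tr W\le2h_k$. Also $\beta=\nu h_k$. We use (A5) and average over the choice of $k$. Conditionally on the past, this gives
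\begin{equation}\label{1/K}
|\E q-1|+\E(q-1)^2\le C/K .
\end{equation}

Outside an event of probability $n^{-Q-1}$ we have $\|X\|,\|(X+D)^{-1}\|\le n^C$, by (A1). We claim that then every $q$ is at least $n^{-C_1}$. For fixed $t$, the ratio of the determinants is the ratio of the squared distances from row $k$ of $\cY$ to the span of the other rows, after and before the step. The old squared distance is at most $\|D\|^2+t/n$. The new one is at least $\|(X+D)^{-1}\|^{-2}(1+n\|X\|^2/t)^{-1}$. Indeed, giving coefficients $c$ to the other hidden rows costs $\|c\|^2t/n$, while adding $X$ to those rows changes the combination by at most $\|c\|\|X\|$. By \eqref{ibp}, the range $1\le t\le4n$ has $\av\cdot$-probability at least $1/2$. This proves the claim.

Put $\tilde q=\max(q,n^{-C_1})$, and $\tilde q=1$ once $Z$ has vanished. With $\vartheta=1/\log n$ we have $\tilde q^{-\vartheta}\le1-\vartheta(q-1)+C(q-1)^2$. This follows from Taylor's formula for $q\ge1/2$, and from $\tilde q^{-\vartheta}\le e^{C_1}$ otherwise. By \eqref{1/K},
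\[
\E\prod\tilde q^{-\vartheta}\le\prod_{K\le n}(1+C/K)\le n^C .
\]
Thus $\Pb(\prod\tilde q\le e^{-x})\le n^Ce^{-x/\log n}$, and we take $x$ to be a large multiple of $\log^2n$.
\end{proof}

\section{Estimation of the curvature}\label{sec:curv}

Let $D$ depend holomorphically on $z$, with $\partial D=V$. We call $R=R(V)=\dd\log Z\ge0$ the \emph{curvature} in the direction $V$. Put $\sigma=\partial\PP=-\cY^*J[V,0]\PP$. Direct differentiation gives
\begin{equation}\label{sig}
\sigma=(1-\PP)\sigma\PP,\quad\bar\partial\PP=\sigma^*,\quad\dd\PP=\sigma\sigma^*-\sigma^*\sigma,\quad\dd\ell=\|\sigma\|_2^2=\Tr JVPV^* .
\end{equation}
By \eqref{dot}, $\dot\sigma=\frac12(\Pi\sigma+\sigma\Pi)-\sigma\Pi\PP-\PP\Pi\sigma$. Hence
\begin{equation}\label{growth}
\|\dot\sigma\|_2+\|\ddot\sigma\|_2\le C\|\sigma\|_2,\qquad\big|\partial_\theta\|\sigma\|_2^2\big|=\big|\|\Pi\sigma\|_2^2-\|\sigma\Pi\|_2^2\big|\le\|\sigma\|_2^2 .
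\end{equation}

\subsection{Averages over $\theta$}
Write $\dot\phi=t(\psi-1)$ with $\psi=(N+\nu+1)/t$. Then
\begin{equation}\label{psi}
\dot\psi=-(\Tr P^2+\nu+1)/t,\qquad\Tr P^2\ge N^2/K .
\end{equation}
So $\phi$ has a unique maximum $\theta_*$, and $t_*\le K+\nu+1$. A star in the subscript marks values at $\theta_*$, and $u=\theta-\theta_*$. We call $(D,U)$ \emph{$c$-regular} if $t_*\ge cK$. Below, constants may depend on $c$, and $K$ is large in terms of $c$.

In this section, a bound $O(\cdot)$ on a function of $\theta$ may hide a factor $e^{C|u|}$. Only finitely many absolute exponents $C$ occur, and we fix $\nu$ larger than four times each of them. A function $g(z,\theta)$ with values in a Euclidean space has \emph{type} $(G_0,G_1,G_2)$ if, at the point $z$ under consideration,
\[
g,\dot g,\ddot g=O(G_0),\qquad\partial g,\bar\partial g,\partial\dot g,\bar\partial\dot g=O(G_1),\qquad\dd g=O(G_2).
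\]
The type of a product is given by the Leibniz rule.

\begin{lemma}\label{laplace}
{\rm(i)} If $\av N\ge cK$, then $(D,U)$ is $c/4$-regular.

{\rm(ii)} For a regular pair, $N_*\asymp K$ and, with $r=\|\sigma_*\|_2^2$,
\[
R=r+|\Tr\Pi\sigma_*|^2/\Tr P_*^2+O(rK^{-1/2})\asymp r .
\]

{\rm(iii)} If the pair is regular and $g$ has type $(G_0,G_1,G_2)$, then $\av g=O(G_0)$,
\[
\partial\av g,\ \bar\partial\av g=O\big(G_1+G_0\sqrt{R/K}\big),\qquad\dd\av g=O\big(G_2+G_1\sqrt{R/K}+G_0R/K\big).
\]
\end{lemma}

\begin{proof}
(i) Suppose $t_*<cK/4$. On $cK/4\le t\le cK/2$ we have $\psi\le1$, and by \eqref{psi} $\dot\psi\le-c'$ as long as $\psi\ge1/2$. So $\psi\le1-c''$ for $t\ge cK/2$, and there the density of $t$ decays at least at the rate $e^{-c''t}$. Hence $\av t\le cK/2+O(1)$, which contradicts \eqref{ibp}.

(ii) For $|u|\le1$ we have $N\asymp t\asymp K$, hence $\dot\psi\asymp-1$ and $\dot\phi\asymp-Ku$. For $u\ge1$ we have $\dot\phi\le-c'K$. For $u\le-1$ we have $\dot\phi>0$, and $\dot\phi\ge\nu$ once $t\le1$. Therefore
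\[
\av{|u|^je^{\nu|u|/4}}\le C_jK^{-j/2}.
\]
Next, $\dot\phi=-du+O(Ku^2)$ with $d=\Tr P_*^2+\nu+1\asymp K$. Insert this in $\av{u^j\dot\phi}=-j\av{u^{j-1}}$ for $j=0,1,2$. We get
\begin{equation}\label{mom}
\av u=O(K^{-1}),\qquad\av{u^2}=d^{-1}+O(K^{-3/2}),\qquad\av{u^3}=O(K^{-2}).
\end{equation}
Let $\zeta=\partial\ell-\av{\partial\ell}$ and $h=\|\sigma\|_2^2+|\zeta|^2$, so that $R=\av h$. We have $\dot\zeta=\Tr\Pi\sigma$, and $\sigma,\dot\sigma$ have rank at most $2K$. By \eqref{growth}, $\zeta_1=\Tr\Pi\sigma_*$ is $O(\sqrt{Kr})$, and
\[
\zeta=\zeta_1u+O\big(\sqrt{Kr}(u^2+K^{-1})\big),\qquad h=r+|\zeta_1|^2u^2+O\big(r(|u|+K|u|^3+K^{-1})\big).
\]
Averaging gives (ii).

(iii) Differentiation under the integral gives $\partial\av g=\av{\partial g}+\av{g\zeta}$ and
\[
\dd\av g=\av{\dd g}+\av{\zeta\,\bar\partial g}+\av{\bar\zeta\,\partial g}+\av{g(h-R)} .
\]
Since $\av\zeta=0$, we may subtract from $g$, $\partial g$ and $\bar\partial g$ their values at $\theta_*$, and then use $\av{|u\zeta|e^{C|u|}}=O(\sqrt{r/K})$. In the last term write $g=g_*+\dot g_*u+O(G_0u^2)$. The remainder contributes $O(G_0r/K)$. By \eqref{mom},
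\[
\av{u(h-R)}=|\zeta_1|^2(\av{u^3}-\av u\av{u^2})+O(r/K)=O(r/K).\qedhere
\]
\end{proof}

\subsection{One step}
A \emph{family of directions} is either a single matrix $V$, or the $n$ matrices $xe_j^*$, $j\in[n]$, for a vector $x$. Its curvature $R$ is the sum of the curvatures of its members. In the second case we write $R[x]$. By \eqref{rank1}, in the direction $e_ke_j^*$ with $k\in U$ we have $R\le\dd Z/Z=nW_{jj}$. Together with \eqref{trW}, \eqref{sig} and Lemma~\ref{laplace}(ii), this gives
\begin{equation}\label{Rx}
R[e_k]\le n\av{p_k}\ \text{ for all pairs},\qquad R[x]\asymp K\,x^*J_*x\ \text{ for regular pairs}.
\end{equation}

Fix a family. Let $\cV\subset\C^n$ be a subspace containing the ranges of $\Pi\PP$ and $\Pi\sigma$ for all $\theta$ and all members of the family, and let $\Pi_\cV$ be the projection on $\cV$. Let $\cI\subset U$, and let $E_k=\diag(b_{kj})_j$, $k\in\cI$, be coordinate projections satisfying
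\begin{equation}\label{mask}
\max_{k\in\cI}\Tr E_k\Pi_\cV\le CK^{4/5},\qquad\Big\|\sum_{k\in\cI}\Pi_\cV E_k\Pi_\cV\Big\|\le CK^{4/5}.
\end{equation}

\begin{lemma}\label{step}
Let $(D,U)$ be regular and assume \eqref{mask}. There are numbers $\Gamma_k\ge0$ with $\sum_{k\in\cI}\Gamma_k\le CR$ such that the following holds. Reveal a row $k\in\cI$ as in Lemma~\ref{row}, with $E=E_k$ and $|y_j|\le CK^{1/10}$. Then $\beta\le CK^{-1/5}$, and $\|\chi\|_{L^p}\le C_pK^{-3/10}$ for all $p\ge2$. On $\{|\chi|\le1/4\}$ the increment of $R$ equals $\eta+\epsilon$, where
\[
\E\eta=0,\qquad\|\eta\|_{L^p}\le C_pK^{-3/10}\sqrt{R\Gamma_k},\qquad\|\epsilon\one[|\chi|\le1/4]\|_{L^p}\le C_pK^{-1/10}\Gamma_k .
\]
\end{lemma}

\begin{proof}
It suffices to treat one direction, since the bounds can be summed over the family by the Cauchy--Schwarz inequality. Put
\[
\gamma_k=\sup_\theta e^{-2|u|}\sum_{\Sigma\in\{\sigma,\sigma^*,\dot\sigma,\dot\sigma^*\}}\big(\|\Sigma e_k'\|^2+K^{-4/5}\|E_k\Pi\Sigma\|_2^2\big),\qquad\Gamma_k=\gamma_k+R/K .
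\]
Here $\sigma^*$ is the adjoint. Bound the supremum by $C\int e^{-2|u|}(\|F\|^2+\|\dot F\|^2)d\theta$ for each function $F$ under a norm sign. All $\Pi\Sigma$ and $\Pi\dot\Sigma$ have range in $\cV$. So \eqref{growth} and \eqref{mask} give $\sum_k\gamma_k\le CR$.

Drop the index $k$. By \eqref{dot} and \eqref{sig}, with the Hilbert--Schmidt norm on matrices, we have the types
\[
p:\ (1,\sqrt\gamma,\gamma),\qquad\pi:\ (1,\sqrt\gamma,\sqrt{R\gamma}),\qquad P:\ (\sqrt K,\sqrt R,R),\qquad\Tr EP:\ K^{4/5}(1,\sqrt\gamma,\gamma).
\]
For the last one we used that $P,\dot P,\ddot P$ lie between $-\Pi_\cV$ and $\Pi_\cV$, that $|\Tr E\Pi\Sigma\Pi|\le\|E\Pi\Sigma\|_2\|\Pi_\cV E\|_2$, and that $|\dd\Tr EP|\le\|E\Pi\sigma\|_2^2+\|E\Pi\sigma^*\|_2^2$.

Recall that $1/t=O(1/K)$ and $R/K\le\Gamma\le CR$. Thus $\pi/\sqrt t$, $\pi\pi^*/t$ and $pP/t$ have type $K^{-1/2}(1,\sqrt\Gamma,\sqrt{R\Gamma})$. The function $(\nu p+\pi^*E\pi+p\Tr EP)/t$, whose mean is $\beta$, has type $K^{-1/5}(1,\sqrt\Gamma,\Gamma)$. Lemma~\ref{laplace}(iii) shows that the same bounds hold for $w$, $W$, $\beta$ and their derivatives in $z$. Now (A5) gives, componentwise,
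\[
\big(\|\chi\|_{L^p},\|\partial\chi\|_{L^p},\|\dd\chi\|_{L^p}\big)\le C_pK^{-3/10}(1,\sqrt\Gamma,\sqrt{R\Gamma}).
\]
The increment of $R$ is $\dd\log q=\dd q/q-|\partial q|^2/q^2$. Take $\eta=\dd\chi/(1-\beta)$, which is centred. On $\{|\chi|\le1/4\}$ the remainder satisfies
\[
|\epsilon|\le C\big(|\chi\,\dd\chi|+|\dd\beta|+|\partial\chi|^2+|\partial\beta|^2\big).
\]
Since $K^{-3/5}\sqrt{R\Gamma}\le K^{-1/10}\Gamma$, the lemma follows.
\end{proof}

\section{Conservation of the curvature}\label{sec:cons}

From now on (M2) holds and $|z|\le1-\tau$. In this section and in Lemma~\ref{last}, $T$ is deterministic with singular values $\s_j>0$, and it satisfies
\begin{equation}\label{T1}
\frac1n\sum_j\delta_{\s_j^2}\ \text{ converges weakly to a probability measure on $(0,\infty)$ with mean one.}
\end{equation}

\subsection{Large entries are revealed first}
Let $K_0$ be a large constant. We write $o(1)$ for quantities that vanish when first $n\to\infty$ and then $K_0\to\infty$. Unless stated otherwise, constants do not depend on $K_0$. Put $K_i=2^iK_0$ for $i<I$ and $K_I=n$, where $2<n/K_{I-1}\le4$. Order the rows uniformly at random. Let $U_i$ be the set of the last $K_i$ rows, and let $\cI_i=U_i\setminus U_{i-1}$.

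For $k\in\cI_i$ let $b_{kj}=\one[|\xi_{kj}|>K_i^{1/10}]$, and let $v_k$ be the variance of $\xi$ conditioned on $|\xi|\le K_i^{1/10}$. For $k\in U_0$ let $b_{kj}=0$ and $v_k=1$. Let $\cF$ be generated by the sets $U_i$ and the variables $b_{kj}\xi_{kj}$. Put
\[
A=\E[X\mid\cF],\qquad S=\diag(v_k),\qquad y_k=\sqrt n\,e_k^*S^{-1/2}(X-A).
\]
Given the sets $U_i$, the entries $a_{kj}$ of $A$ are independent and centred, with variances $o(1)/n$. Also $\|S-1\|=o(1)$. Given $\cF$, the $y_{kj}$ are independent and centred with variances $1-b_{kj}$, and $|y_{kj}|\le3K_i^{1/10}$ for $k\in\cI_i$. The order inside each $\cI_i$ is still uniform.

Start from the pair $(S^{-1/2}(A-zT^{-1}),[n])$ and add the rows $n^{-1/2}y_k$ in the chosen order. Let $Z_K(z)$ be the value of $Z$ when $K$ rows remain hidden, and let $R_K(z)=\dd\log Z_K(z)$. In particular
\begin{equation}\label{Z0}
Z_0(z)=|\det(XT-z)|^2/(|\det T|^2\det S).
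\end{equation}

\subsection{The initial pair}
\begin{lemma}\label{init}
There are $c>0$ and an event $\Omega\in\cF$ of probability $1-o(1)$ such that, uniformly in $|z|\le1-\tau$:

{\rm(i)} on $\Omega$ the initial pair is $c$-regular;

{\rm(ii)} on $\Omega$ it satisfies $\sum_{k\in U_i}R[e_k]\ge cnK_i$ for all $i$;

{\rm(iii)} $R_T(z)\asymp\sum_j\s_j^2(\s_j^2+|z|^2)^{-2}$ and $\E\one_\Omega|R_n(z)-R_T(z)|=o(1)R_T(z)$.
\end{lemma}

\begin{proof}
We include in $\Omega$ the events $\|A\|_2^2=o(n)$ and $\max|a_{kj}|\le\sqrt n$. The latter has probability tending to one because $n^2\Pb(|\xi|>n)\to0$. Mark by ${}^0$ the objects attached to $(-zT^{-1},[n])$. Then $\ker\cY=G\ker\cY^0$, where
\[
G=\begin{pmatrix}1&0\\-\sqrt{n/t}\,S^{-1/2}A&S^{-1/2}\end{pmatrix},\qquad G^{-1}=\begin{pmatrix}1&0\\\sqrt{n/t}\,A&S^{1/2}\end{pmatrix}
\]
do not depend on $z$.

(i) We have $N^0/t=n^{-1}\sum_j\s_j^2/(|z|^2+\s_j^2t/n)$. By \eqref{T1} this exceeds $1+c$ at $t=cn$, for small $c$. So $(-zT^{-1},[n])$ is regular, and Lemma~\ref{laplace}(ii) gives the first claim of (iii). For $t\asymp n$,
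\[
\|\PP-\PP^0\|_2=\sqrt2\,\|(1-\PP)\PP^0\|_2\le\sqrt2\,\|G-1\|_2=o(\sqrt n).
\]
Hence $N$ and $\Tr P^2$ differ from $N^0$ and $\Tr(P^0)^2$ by $o(n)$. By \eqref{psi}, $\theta_*=\theta_*^0+o(1)$.

(ii) Let $J_0=(1+T^{-1}(T^{-1})^*)^{-1}$. By \eqref{T1}, at least $cn$ indices satisfy $(J_0)_{kk}\ge c$. With probability tending to one, $\sum_k\|e_k^*J_0X\|^2\le\|X\|_2^2\le2n$. Then at least $cn/2$ of these indices also satisfy $\|e_k^*J_0X\|\le C$; call them good. The good set is independent of the ordering. By Hoeffding's inequality, with probability $1-o(1)$ every $U_i$ contains at least $cK_i/4$ good indices.

Moreover $\|X-A\|\le C$ with probability tending to one. This follows from (A6) for the rows outside $U_0$, and from the law of large numbers for the rows in $U_0$. For good $k$ and $v=S^{1/2}J_0e_k$ we obtain $v^*H_*v\le C$. Hence $(J_*)_{kk}\ge|e_k^*v|^2/v^*H_*v\ge c'$, and \eqref{Rx} gives (ii). The event (ii) belongs to $\cF$, and we include it in $\Omega$.

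(iii) Let $F$ be a deterministic matrix. Then $\E\|AF\|_2^2$ and $\E\|FA\|_2^2$ are $o(1)\|F\|_2^2$, and the same holds for $A^*$. We also have $\E\one_\Omega\|AFA\|_2^2=o(1)\|F\|_2^2$. Indeed, the terms involving two different entries of $A$ are handled by orthogonality. The remaining terms have squared norm $\sum|a_{kj}|^4|F_{jk}|^2\le n\sum|a_{kj}|^2|F_{jk}|^2$. Therefore, for deterministic $t\asymp n$ and deterministic $2n\times2n$ matrices $F$,
\begin{equation}\label{GFG}
\E\one_\Omega\big(\|GFG^{-1}-F\|_2^2+\|(G-1)F\|_2^2+\|F(G^{-1}-1)\|_2^2\big)=o(1)\|F\|_2^2 .
\end{equation}
A holomorphic section $v$ of $\ker\cY^0$ satisfies $\sigma^0v=(1-\PP^0)\partial v$. Applying the same identity to $Gv$, we find
\begin{equation}\label{conj}
\sigma=(1-\PP)G\sigma^0G^{-1}\PP .
\end{equation}
Also $(\sigma^0)^*G^{-1}\PP=0$ and $(1-\PP)G(\sigma^0)^*=0$. Consequently
\[
\|\sigma-\sigma^0\|_2\le\|G\sigma^0G^{-1}-\sigma^0\|_2+\|(\sigma^0)^*(G^{-1}-1)\|_2+\|(G-1)(\sigma^0)^*\|_2 .
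\]
At $\theta=\theta_*^0$, \eqref{GFG} gives $\E\one_\Omega\|\sigma-\sigma^0\|_2^2=o(1)R_T$. Now apply Lemma~\ref{laplace}(ii) to both pairs. Use $|\Tr\Pi(\sigma-\sigma^0)|\le\sqrt n\|\sigma-\sigma^0\|_2$, and use \eqref{growth} to pass from $\theta_*$ to $\theta_*^0$.
\end{proof}

\subsection{Descent in the number of hidden rows}
\begin{proposition}\label{cons}
Fix $|z|\le1-\tau$, an index $0\le i<I$, and a family of directions that depends only on the sets $U_0,U_1,\dots$. On $\Omega$, outside an event of probability at most $C_QK_i^{-Q}$, the following holds for all $K_i\le K<n$. The current pair is regular, $1/2\le Z_K(z)/Z_{K+1}(z)\le3/2$, and the curvature of the family is within a factor $1\pm CK_i^{-1/20}$ of its initial value. Here $Q$ is arbitrary, and the constants are uniform in $z$ and in the family.
\end{proposition}

\begin{proof}
Call the steps that reveal $\cI_i$ \emph{round $i$}. During this round we track the curvature of the given family and all $R[e_k]$ with $k\in U_{i-1}$. Suppose that at the start of the round
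\begin{equation}\label{hyp}
Z>0,\qquad\sum_{k\in U_{i-1}}R[e_k]\ge\tfrac c2nK_{i-1}.
\end{equation}
We show that, outside an event of probability $C_QK_i^{-Q}$, all steps of the round have $|\chi|\le1/4$, and each tracked quantity stays within a factor $1\pm K_i^{-1/20}$ of its value at the start of the round. The sum $\sum_iK_i^{-1/20}$ is small. So Lemma~\ref{init}(ii) and induction give \eqref{hyp} in every round, and the proposition follows.

\emph{Validity of \eqref{mask}.} Fix a tracked family. Let $Y$ and $V'$ be the parts of $D$ and of a direction $V$ formed by the rows outside $U_i$. Put
\[
\cV=\Big\{v\in\C^n:\ Yv\in\sum_VV'\ker Y\Big\}.
\]
Since $Y$ has full rank, $\dim\cV\le2K_i$ for both kinds of family. Throughout the round $Y\Pi\PP=0$, and therefore $Y\Pi\sigma=-V'\Pi\PP$. So $\cV$ contains the required ranges. Given the ordering, $\cV$ is independent of the variables $b_{kj}$, $k\in\cI_i$. These are independent Bernoulli variables with mean at most $K_i^{-1/5}$.

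Bernstein's inequality gives the first bound in \eqref{mask} with failure probability $K_ie^{-cK_i^{4/5}}$. For the second let $c_j=\sum_{k\in\cI_i}b_{kj}$. The norm in question is at most
\[
2K_i^{4/5}+\sum_j(\Pi_\cV)_{jj}\,c_j\,\one[c_j>2K_i^{4/5}],
\]
and the last sum has mean at most $2K_i^2e^{-cK_i^{4/5}}$. So we may assume \eqref{mask} for all tracked families. This event is determined by $\cF$ and the earlier rounds, and we condition on them.

\emph{The martingale.} Stop when $|\chi|>1/4$, or when a tracked quantity leaves $[\bar R/2,2\bar R]$, where $\bar R$ is its value at the start of the round. Before stopping, \eqref{Rx} gives $\av N\ge c'K$. So the pair is regular and Lemma~\ref{step} applies, with $\cI$ the hidden part of $\cI_i$. By Markov's inequality, the probability that $|\chi|>1/4$ occurs is at most $C_QK_i^{-Q}$.

Fix a tracked quantity. Let $\Gamma,\eta,\epsilon$ be as in Lemma~\ref{step} for the row actually chosen, and zero after stopping; we set $\epsilon=0$ when $|\chi|>1/4$. If $j$ rows of $\cI_i$ remain, then $\Gamma\le C\bar R$ and the conditional mean of $\Gamma$ is at most $C\bar R/j$. Hence $\E\exp(\sum\Gamma/\bar R)\le K_i^C$, and $\|\sum\Gamma\|_{L^p}\le C_p\bar R\log K_i$. We have
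\[
\sum\eta^2\le\max(\eta^2/\Gamma)\sum\Gamma,\qquad\sum|\epsilon|\le\max(|\epsilon|/\Gamma)\sum\Gamma .
\]
By Burkholder's and H\"older's inequalities and Lemma~\ref{step}, the maximal deviation of the tracked quantity from $\bar R$ has $L^p$ norm at most
\[
C_pK_i^{1/(2p)-1/10}\,\bar R\log K_i .
\]
Markov's inequality with large $p$, and a union bound over the at most $K_i$ tracked quantities, finish the proof.
\end{proof}

\section{The last rows and small singular values}

Let $Y$ consist of the rows of $X-zT^{-1}$ outside $U_0$. Let $\Upsilon$ be an $n\times K_0$ matrix, chosen as a function of $Y$, whose columns are orthonormal vectors of $\ker Y$. Put $\Xi=\sqrt n\,X_{U_0}\Upsilon$, where the subscript selects rows.

\begin{lemma}\label{last}
Fix $K_0$ and let $n\to\infty$. Uniformly in $|z|\le1-\tau$, we have $\|\Xi^{-1}\|=O_{\Pb}(1)$, and $\log(Z_0/Z_{K_0})=O_{\Pb}(1)$ on $\{Z_{K_0}>0\}$.
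\end{lemma}

\begin{proof}
It suffices to treat a convergent sequence of points $z$. Let $F$ be the limiting law of the squared singular values of $X-zT^{-1}$, and let $s=\int(x+\eta^2)^{-1}dF(x)$. By (A3),
\[
\int\frac{dF_0(x)}{x+\eta^2(1+s)^2}=\frac s{1+s}<1,
\]
where $F_0$ is the limiting law of $|z|^2\s_j^{-2}$. By \eqref{T1}, $\int x^{-1}dF_0\ge(1-\tau)^{-2}>1$. Hence $\eta(1+s)\ge c$ for small $\eta$. So for every $L$ there is $\eta>0$ with $F([0,\eta^2))\ge L\eta^2$; otherwise $s$ would be $O(\log(1/\eta))$.

Delete column $j$ of $Y$, and let $\Pi_j$ project on the left singular vectors of the remaining matrix whose singular values are at most $\eta$. By interlacing, with probability tending to one every $\Pi_j$ has rank at least $L\eta^2n/4$. Since $\Pi_j$ is independent of column $j$, (A2) gives $\|\Pi_jYe_j\|^2\ge L\eta^2/32$ for all $j$, with probability tending to one. If $Yv=0$, then $|v_j|\,\|\Pi_jYe_j\|\le\eta\|v\|$. As $L$ is arbitrary, the rows of $\Upsilon$ tend to zero uniformly, in probability.

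Condition on $Y$. By Lindeberg's theorem, along subsequences $\Xi$ converges to a Gaussian matrix with independent rows whose Hermitian covariance is the identity. The support of its law is a real subspace that spans $\C^{K_0\times K_0}$ over $\C$. So a nonzero holomorphic polynomial in its entries is almost surely nonzero. This proves the first claim.

Put $\Phi=-\sqrt n\,z(T^{-1})_{U_0}\Upsilon$, $F_2=(1+\Phi\Phi^*)^{-1/2}$ and $F_1=F_2\Phi$. Take Schur complements in \eqref{Z}. Up to factors depending only on $K_0$,
\[
Z_0/Z_{K_0}\asymp|\det(\Xi+\Phi)|^2/\det(1+\Phi\Phi^*)=|\det(F_1+F_2\Xi)|^2 .
\]
The matrix $[F_1,F_2]$ has orthonormal rows. Such matrices form a compact set, and for each of them $\det(F_1+F_2\Xi)$ is a nonzero polynomial in $\Xi$. This proves the second claim.
\end{proof}

The following bounds are needed for products near the origin. By (A1), all factors are invertible with probability tending to one.

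\begin{lemma}\label{small}
Let $T=X_2\cdots X_m$, and let $\rho_0\le1$ satisfy $n\rho_0^{2/m}\to\infty$. For every $\ve>0$ there is $C$ such that, for large $n$, with probability at least $1-\ve$
\begin{equation}\label{T2}
\|T^{-1}\|_2^2\le Cn^m,\qquad\sum_j\frac{\rho_0^2}{\rho_0^2+\s_j^2}\le Cn\rho_0^{2/m}.
\end{equation}
\end{lemma}

\begin{proof}
The case $m=1$ is trivial. Consider one factor $X$ and a deterministic vector $x$. Apply Section~\ref{sec:cons} with the identity in place of $T$, with $z=0$, and with the family attached to $\tilde x=S^{-1/2}x$. By \eqref{Rx}, initially $R[\tilde x]\le Cn\|x\|^2$. By Proposition~\ref{cons} and \eqref{Rx}, with probability $1-o(1)$ we have $\tilde x^*J_*\tilde x\le Cn\|x\|^2/K_i$ when $K_i$ rows are hidden.

Let $L_ix$ be the solution of least norm of the equations $(Xv)_k=x_k$, $k\notin U_i$. The rows and columns of $H$ outside $U_i$ form the Gram matrix of these equations, scaled by $S^{-1/2}$. Hence
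\begin{equation}\label{Li}
\|L_ix\|^2\le\tilde x^*J_*\tilde x\le Cn\|x\|^2/K_i,\qquad\operatorname{rank}(X^{-1}-L_i)\le K_i .
\end{equation}
Moreover $X^{-1}x=L_0x+\sqrt n\,\Upsilon\,\Xi^{-1}(x-XL_0x)_{U_0}$, and $X_{U_0}$ is independent of $L_0$. So Lemma~\ref{last} gives $\|X^{-1}x\|^2=O_{\Pb}(n\|x\|^2)$, uniformly in $x$.

Apply these bounds to the independent factors one after another, starting from an independent standard Gaussian vector $x$. For any matrix $L$ independent of $x$ we have $\|L\|_2^2=O_{\Pb}(\|Lx\|^2)$. This proves the first bound in \eqref{T2}. Similarly, \eqref{Li} shows that with probability $1-\ve/2$ the matrix $T^{-1}$ differs in rank at most $mK_i$ from a matrix $L$ with $\|L\|_2^2\le Cn(n/K_i)^{m-1}$. The sum in \eqref{T2} is then at most $mK_i+\rho_0^2\|L\|_2^2$. Choose $K_i\asymp n\rho_0^{2/m}$.
\end{proof}

\section{Proof of Proposition \ref{P2}}\label{sec:end}

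By (A4) and Lemma~\ref{small}, we may condition on $T$ and assume that it is deterministic and satisfies \eqref{T1} and \eqref{T2}. Write $\Lambda=\Lambda_n$.

\subsection{Initial bounds on the disc}
We claim that
\begin{equation}\label{start}
\int_{B_n}R_T\,dA\le C\Lambda,\qquad\rho_n^2\sup_{B_n}R_n\le\Lambda^{m+1}\ \text{ with probability }1-o(1).
\end{equation}
On $\Omega$, Lemma~\ref{laplace}(ii) and \eqref{growth} give $R_n\le C\|\sigma\|_2^2$, where $\sigma$ is taken at $t=n$.

Suppose first that $\rho_n>|z_n|/4$, so that $\Lambda\asymp n\rho_0^{2/m}$. By Lemma~\ref{init}(iii), the integral of $R_T$ over $B(0,\rho_0)$ is at most $C$ times the sum in \eqref{T2}. By \eqref{sig}, $\rho_n^2R_n\le C\rho_n^2\|T^{-1}\|_2^2\le C\Lambda^m$.

Now let $\rho_n\le|z_n|/4$. At $t=n$, in fixed orthonormal bases, $\PP^0$ is the direct sum of the projections on the vectors $(1,z/\s_j)\in\C^2$. The derivatives of order $l\ge1$ of the projection on $(1,w)$ are $O((1+|w|)^{-l-1})$. So on $B(z_n,|z_n|/4)$, for $0\le l\le2$,
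\[
\|\nabla^l\sigma^0\|_2^2\le C\rho_0^{-2l}\sum_j(\s_j^2+\rho_0^2)^{-1}\le C\rho_0^{-2l}\,n\rho_0^{2/m-2}.
\]
The case $l=0$ gives the first claim. By \eqref{conj}, \eqref{GFG} and Sobolev's embedding $H^2\subset L^\infty$ on this disc, $\E\one_\Omega\sup_{B_n}\rho_n^2R_n\le C\Lambda$. This proves \eqref{start}.

\subsection{From a point to the disc}
Change the variable $z$ so that $B_n$ becomes the unit disc; curvatures are multiplied by $\rho_n^2$. Choose $\bar K=K_i\asymp\sqrt\Lambda$, and put $\Theta=2\Lambda^{m+1}$. Then $\Theta\le K^{2m+4}$ for $K\ge\bar K$. Let $\mathcal E_K$ be the set of $z$ at which the conclusion of Proposition~\ref{cons}, for the direction $\partial D$ and the largest $K_j\le K$, fails. The conditional mean of $Z_K/Z_{K+1}$ is $1-\beta\le1$. Fix a large $Q$. By Fubini's theorem and Markov's inequality, with probability $1-o(1)$ we have, for all $\bar K\le K<n$,
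\[
\operatorname{area}(\mathcal E_K)\le K^{-Q},\qquad\int_{\{Z_{K+1}>0\}}Z_K/Z_{K+1}\,dA\le K^3 .
\]

On this event and \eqref{start}, we show by downward induction on $K\ge\bar K$ that
\begin{equation}\label{sup}
Z_K>0\ \text{ and }\ R_K\le\Theta\quad\text{on the disc of radius }1-\sum_{K\le K'<n}K'^{-m-2}.
\end{equation}
Let $z_1$ lie in this disc and put $\delta=K^{-m-2}$. On $B(z_1,\delta)$ we have $0\le R_{K+1}\le\delta^{-2}$. So there $\log Z_{K+1}=2\re g+O(1)$ with $g$ holomorphic. By \eqref{Z}, $|e^{-g}|^2Z_K=\|\Psi\|^2$ for a holomorphic vector function $\Psi$, and $\|\Psi\|^2\asymp Z_K/Z_{K+1}$. By Cauchy's estimates, $\Psi$ and its first two derivatives are bounded by $K^{C(m)}$ on $B(z_1,\delta/2)$.

There is a point $z\notin\mathcal E_K$ within $K^{-Q/2}$ of $z_1$. At this point $\|\Psi\|\ge c$ and $R_K\le\frac32\Lambda^{m+1}$. Since $R_K=\dd\log\|\Psi\|^2$, for large $Q$ we get $Z_K(z_1)>0$ and $R_K(z_1)\le R_K(z)+1\le\Theta$. This proves \eqref{sup}.

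Fix a disc $B'$ with $\operatorname{supp}f\subset B'$ and $\overline{B'}\subset B(0,1)$. For large $n$, \eqref{sup} holds on $B'$. Outside $\mathcal E_{\bar K}$ we have $|R_{\bar K}-R_n|\le C\bar K^{-1/20}R_n$, and $\mathcal E_{\bar K}$ contributes at most $\Theta\bar K^{-Q}$ to the integral below. With Lemma~\ref{init}(iii) and \eqref{start}, we obtain with probability $1-o(1)$
\begin{equation}\label{L1}
\int_{B'}|R_{\bar K}-R_T|\,dA=o(1)\Lambda .
\end{equation}

\subsection{The remaining $\bar K$ rows}
Let $\omega=\Lambda^{-1}(\log Z_0-\log Z_{\bar K})$, a difference of subharmonic functions. By \eqref{upper}, $\E\omega_+(z)\le1/\Lambda$, with $\omega_+$ taken to be zero where $Z_{\bar K}=0$. By Proposition~\ref{cons} with $i=0$, for each $z$ we have $|\log(Z_{K_0}/Z_{\bar K})|\le\bar K$ with probability $1-o(1)$. Since $\bar K/\Lambda\to0$, Lemma~\ref{last} shows that $\sup_z\Pb(|\omega(z)|>\ve)=o(1)$ for every $\ve>0$.

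Thus, with probability $1-o(1)$, three things hold. The integral $\int_{B'}\omega_+\,dA$ is at most one. The set $\{|\omega|>\ve\}$ has area at most $\ve$. The Riesz mass of $\Lambda^{-1}\log Z_{\bar K}$ in $B'$ is at most $C$, by \eqref{start} and \eqref{L1}. Lemma~\ref{subh} now shows that $\int\omega\,\Delta f\,dA$ is arbitrarily small with probability $1-o(1)$.

By \eqref{Z0}, $\pi^{-1}\dd\log Z_0$ is the counting measure of the eigenvalues. Together with \eqref{L1} this proves the proposition, on letting $n\to\infty$ and then $K_0\to\infty$. \qed

\appendix
\section{Auxiliary results}

\begin{lemma}\label{subh}
Let $B'$ be a disc, $f\in C_c^\infty(B')$ and $C,\ve'>0$. There is $\ve>0$ with the following property. Let $u,v$ be subharmonic in $B'$, with $\int_{B'}\Delta v\le C$ and $\int_{B'}(u-v)_+\,dA\le1$. If $|u-v|\le\ve$ outside a set of area $\ve$, then $|\int(u-v)\Delta f\,dA|\le\ve'$.
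\end{lemma}

\begin{proof}
Otherwise take counterexamples $u_j,v_j$ with $\ve\to0$. Subtract a harmonic function from both, so that $v_j$ is the logarithmic potential of its Riesz measure. Then $(v_j)$ is precompact in $L^1(B')$. The $u_j$ are locally bounded above, and no subsequence tends to $-\infty$ locally uniformly. Such a sequence of subharmonic functions is precompact in $L^1_{\rm loc}$ \cite[Theorem~4.1.9]{Hor}. Since $u_j-v_j\to0$ in measure, the convergence holds in $L^1_{\rm loc}$. This is a contradiction.
\end{proof}

We used the following known results. In (A1)--(A3), $X$ is one factor and $D$ is deterministic.

\smallskip\noindent(A1) \cite[Theorems 2.1 and 2.5]{TV08}. Under (M2) or (M4), for all $Q,C_0$ there is $C$ such that $\Pb(\|(X+D)^{-1}\|\ge n^C)\le Cn^{-Q}$ whenever $\|D\|\le n^{C_0}$. Under (M4) the constant is uniform in the law. Indeed, after a rotation $\xi$ has $\kappa$-controlled second moment in the sense of that paper, with $\kappa=\kappa(\mu_4)$.

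\smallskip\noindent(A2) \cite[Proposition 5.1]{TV10}. Under (M2), the distance from a row of $X$ to a fixed subspace of $\C^n$ of codimension $d\ge n^{0.99}$ is at least $\frac12\sqrt{d/n}$, with probability $1-O(e^{-n^{0.01}})$. A deterministic shift is absorbed by enlarging the subspace by one dimension.

\smallskip\noindent(A3) \cite[Theorem 1.1]{DS}. Under (M2), suppose that the spectral distribution of $DD^*$ converges to a probability measure $F_0$. Then that of $(X+D)(X+D)^*$ converges almost surely to a probability measure whose Stieltjes transform $s=s(w)$ satisfies $s=\int\big(x/(1+s)-(1+s)w\big)^{-1}dF_0(x)$. The equation extends to $w<0$ by continuity.

\smallskip\noindent(A4) \cite{AGT}. Under (M2), for $m\ge2$, the spectral distribution of $T^*T$ converges in probability to a Fuss--Catalan law. This law has mean one and no atom at zero. (Convergence of the expected distribution suffices: resampling one row of a factor changes $T$ in rank one, so the distribution function is concentrated.)

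\smallskip\noindent(A5) \cite[Lemma B.26]{BS} and Rosenthal's inequality. Let $y_j$ be independent and centred, each of unit variance or identically zero. Let $p\ge2$ and $\|y_j\|_{L^{2p}}\le L$. Then $\|yw\|_{L^p}\le C_pL\|w\|$ and $\|yWy^*-\E yWy^*\|_{L^p}\le C_pL^2\|W\|_2$.

\smallskip\noindent(A6) \cite{BvH}. Consider an $n\times n$ matrix with independent centred entries of variance at most $1/n$ and modulus at most $Cn^{-2/5}$. Its norm is bounded by an absolute constant with probability tending to one.

\smallskip\noindent(A7) \cite{AB,AS}. For standard complex Gaussian entries, the eigenvalues of $M$ form a rotation-invariant determinantal process with an orthogonal projection kernel. Their moduli are distributed, as a set, like $\varrho_k=(n^{-m}\gamma_{k1}\cdots\gamma_{km})^{1/2}$, $k\in[n]$, where the $\gamma_{kl}$ are independent and $\gamma_{kl}$ has the Gamma$(k,1)$ law.

\begin{thebibliography}{99}\small
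\bibitem{Agg} A. Aggarwal, Bulk universality for generalized Wigner matrices with few moments, Probab. Theory Related Fields 173 (2019).
\bibitem{AB} G. Akemann, Z. Burda, Universal microscopic correlation functions for products of independent Ginibre matrices, J. Phys. A 45 (2012).
\bibitem{AS} G. Akemann, E. Strahov, Hole probabilities and overcrowding estimates for products of complex Gaussian matrices, J. Stat. Phys. 151 (2013).
\bibitem{AGT} N. Alexeev, F. G\"otze, A. Tikhomirov, On the asymptotic distribution of singular values of products of large rectangular random matrices, arXiv:1012.2586.
\bibitem{AEK} J. Alt, L. Erd\H os, T. Kr\"uger, Local inhomogeneous circular law, Ann. Appl. Probab. 28 (2018).
\bibitem{BS} Z. Bai, J. Silverstein, \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed., Springer, 2010.
\bibitem{BvH} A. Bandeira, R. van Handel, Sharp nonasymptotic bounds on the norm of random matrices with independent entries, Ann. Probab. 44 (2016).
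\bibitem{BCC} C. Bordenave, P. Caputo, D. Chafa\"\i, Spectrum of non-Hermitian heavy tailed random matrices, Comm. Math. Phys. 307 (2011).
\bibitem{BC} C. Bordenave, D. Chafa\"\i, Around the circular law, Probab. Surv. 9 (2012).
\bibitem{BCG} C. Bordenave, D. Chafa\"\i, D. Garc\'\i a-Zelada, Convergence of the spectral radius of a random matrix through its characteristic polynomial, Probab. Theory Related Fields 182 (2022).
\bibitem{BYY1} P. Bourgade, H.-T. Yau, J. Yin, Local circular law for random matrices, Probab. Theory Related Fields 159 (2014).
\bibitem{BYY2} P. Bourgade, H.-T. Yau, J. Yin, The local circular law II: the edge case, Probab. Theory Related Fields 159 (2014).
\bibitem{CES} G. Cipolloni, L. Erd\H os, D. Schr\"oder, Mesoscopic central limit theorem for non-Hermitian random matrices, arXiv:2210.12060.
\bibitem{DS} R. B. Dozier, J. Silverstein, On the empirical distribution of eigenvalues of large dimensional information-plus-noise-type matrices, J. Multivariate Anal. 98 (2007).
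\bibitem{GNT} F. G\"otze, A. Naumov, A. Tikhomirov, Local laws for non-Hermitian random matrices and their products, Random Matrices Theory Appl. 9 (2020); arXiv:1708.06950.
\bibitem{GT} F. G\"otze, A. Tikhomirov, On the asymptotic spectrum of products of independent random matrices, arXiv:1012.2710.
\bibitem{HS} Y. Han, Z. Song, A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices, arXiv:2611.25547.
\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{MO} A. Maltsev, M. Osman, Bulk universality for complex non-Hermitian matrices with independent and identically distributed entries, Probab. Theory Related Fields (2024).
\bibitem{Nem} Y. Nemish, Local law for the product of independent non-Hermitian random matrices with independent entries, Electron. J. Probab. 22 (2017).
\bibitem{NV} H. Nguyen, V. Vu, Random matrices: law of the determinant, Ann. Probab. 42 (2014).
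\bibitem{OS} S. O'Rourke, A. Soshnikov, Products of independent non-Hermitian random matrices, Electron. J. Probab. 16 (2011).
\bibitem{Osm} M. Osman, Bulk universality for sparse complex non-Hermitian random matrices, arXiv:2508.03631.
\bibitem{RV} M. Rudelson, R. Vershynin, Delocalization of eigenvectors of random matrices with independent entries, Duke Math. J. 164 (2015).
\bibitem{TV08} T. Tao, V. Vu, Random matrices: the circular law, Commun. Contemp. Math. 10 (2008).
\bibitem{TV10} T. Tao, V. Vu, Random matrices: universality of ESDs and the circular law (with an appendix by M. Krishnapur), Ann. Probab. 38 (2010).
\bibitem{TV15} T. Tao, V. Vu, Random matrices: universality of local spectral statistics of non-Hermitian matrices, Ann. Probab. 43 (2015).
\bibitem{Yin} J. Yin, The local circular law III: general case, Probab. Theory Related Fields 160 (2014).
\end{thebibliography}
\end{document}
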